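\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\Sym{\mathfrak{S}}\def\DD{\mathcal{D}}
\def\Om{\Omega}\def\ov{\overline}
\def\out{\mathrm{Out}}

\title{Orbits of rational points: degree bounds for separating invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in any rational representation of a permutation group of degree $n$, the orbits of rational points are separated by invariants of degree polynomial in $n$. The same is true of the finite subgroups of $GL_n(\C)$, and for a soluble group the degree is polynomial in the logarithm of the order. In particular, the multiset reconstruction number of the symmetric group $\Sym_n$ grows polynomially.
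\end{abstract}

\section*{Introduction}

One number attached to a finite group $G$ is studied under three names. In invariant theory it is the degree that polynomial invariants must reach before they separate the orbits in every representation of $G$ over $\Q$. In combinatorics it is the reconstruction number, the least $k$ such that every multiset in $G$ is determined up to translation by its $k$-deck. In crystallography it is the order of the autocorrelations needed to recover a rational valued function on $G$. We will denote it $\beta(G)$.

Noether's bound gives $\beta(G)\leq|G|$. If real points are allowed then this bound is attained by the cyclic groups (see eg: \cite[Proposition 3.13]{BGHR} for prime order), but rational points behave very differently. Gr\"unbaum and Moore \cite{GM} showed that degree $6$ suffices for every cyclic group, and Pebody \cite{Pebody} evaluated $\beta(G)$ for all Abelian $G$. The Abelian case has been revisited recently in \cite{AB,CO,Domokos}.

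For non-Abelian groups one has the inequality $\beta(G)\leq\beta(N)\beta(G/N)$ for normal subgroups \cite{KK,RS}, together with the bounds that hold over every field of characteristic zero. Neither goes far for the symmetric group $\Sym_n$. It has almost no normal subgroups, and any bound that is valid over $\R$ is at least the largest order of an element, which is $e^{(1+o(1))\sqrt{n\ln n}}$. This leaves the question of whether $\beta(\Sym_n)$ grows polynomially.

We prove here that it does. Let $\mu(G)$ be the largest of the minimal permutation degrees of the non-Abelian composition factors of $G$. Our main result, Theorem \ref{main}, is that
$$
\beta(G)\leq c\cdot\max\{2,\ \log_2|G|,\ \mu(G)\}^{69}
$$
for an absolute constant $c$. Thus $\beta(G)\leq n^{O(1)}$ for every permutation group of degree $n$, however large the representation and the coordinates of the points. A bound of the same form, independent of $|G|$, follows for the finite subgroups of $GL_n(\C)$. The Weyl groups show that in neither case can the exponent be less than $2$. For soluble groups we obtain $\beta(G)=O((\log|G|)^{10})$.

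The exponents are surely not the true ones. We also do not obtain a bound polynomial in $\log|G|$ for groups like $PSL_n(q)$, where $\mu(G)$ is large. The classification of the finite simple groups enters through the results quoted in \S\ref{subsection:groups} and \S\ref{subsection:linear}; the soluble case does not need it.

The method is to cut an orbit in two by a polynomial of low degree that takes only the values $0$ and $1$ on it. An Abelian normal subgroup either supplies such a polynomial, or can be factored out at the cost of multiplying degrees by $6$. A non-Abelian minimal normal subgroup always supplies one, by reduction modulo a prime and a result on permutation groups.

The background is collected in \S\ref{section:prelim}. The result on permutation groups is proved in \S\ref{section:stabilizers}, which involves no invariant theory. In \S\ref{section:cuts} we construct the cuts and prove the main theorem, and \S\ref{section:examples} applies it to permutation groups, to linear groups and to decks.

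\section{Preliminaries from invariant theory and finite groups}\label{section:prelim}

Groups are finite unless they are written $GL$ or $PGL$, and $\log$ is to the base $2$.

\subsection{Separating invariants}

By a \emph{module} we mean a finite dimensional $\Q G$-module, and polynomials on it have rational coefficients. Let $\beta(G)$ be the least $k$ such that, for every module $V$ and all $v,w\in V$ in different orbits, some $G$-invariant polynomial of degree at most $k$ takes different values at $v$ and $w$.

If $N$ is normal in $G$, let $V_{N,k}$ be the dual of the space of $N$-invariant polynomials of degree at most $k$ on $V$. This is a $G/N$-module, and evaluation gives a $G$-equivariant map
\begin{equation}\label{phi}
\Phi_{N,k}:V\rightarrow V_{N,k}
\end{equation}
whose coordinates have degree at most $k$. When $k=\beta(N)$ its non-empty fibres are the $N$-orbits, and we recover the inequality of \cite{KK,RS},
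\begin{equation}\label{normal}
\beta(G)\leq\beta(N)\,\beta(G/N).
\end{equation}

Say that a function $\Om\rightarrow\Q$ on an orbit $\Om\subset V$ has \emph{degree at most $k$} if it is the restriction of a polynomial of degree at most $k$. Separation is controlled by interpolation; see \cite{BD} for a related statement about generic orbits.

\begin{lemma}\label{interpolation}
If every function on $\Om$ has degree at most $k$, then $\Om$ is separated from each of the other orbits by an invariant of degree at most $2k+2$.
\end{lemma}

\begin{proof}
For $v\in\Om$ let $e_v$ be a polynomial of degree at most $k$ that restricts to the indicator function of $v$. Then $1-\sum e_v$ vanishes on $\Om$, as does $(x-x(v))e_v$ for each $v$ and each linear form $x$. If all of these vanish at $w$, then some $e_v(w)\neq0$, and so $w=v$. Hence for $w\notin\Om$ there is an $f$ of degree at most $k+1$ vanishing on $\Om$ but not at $w$. The invariant $\sum_{g\in G}(f\circ g)^2$ is zero on $\Om$ and positive at $w$.
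\end{proof}

\subsection{Finite groups}\label{subsection:groups}

For a non-Abelian simple group $T$, let $P(T)$ be the least index of a proper subgroup. Let $\mu(G)$ be the largest $P(T)$ as $T$ ranges over the non-Abelian composition factors of $G$, with $\mu(G)=1$ if there are none, and put
$$
s(G)=\max\{2,\ \log|G|,\ \mu(G)\}.
$$
This does not increase on passing to subgroups and quotients. Indeed, a non-Abelian simple section $T'$ of $G$ is a section of some composition factor $T\subset\Sym_{P(T)}$. Choose a subgroup of $T$ that is minimal subject to mapping onto $T'$. The stabilizer of a point that it moves then maps to a proper subgroup of $T'$ of index at most $P(T)$.

We will use the following known results.

\begin{description}
\item[(F1).] If $T$ is non-Abelian simple, then $\out(T)$ is soluble (Schreier's conjecture), and $|\out(T)|\leq P(T)$; see \cite{AG} and \cite[Lemma 7.7]{GMP}.

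\item[(F2).] If a primitive group on $Y$ does not contain the alternating group, then there is a colouring of $Y$ with at most four colours that only the identity preserves \cite{Dolfi,Seress}.

\item[(F3).] If $L$ is primitive on $Y$, and a subgroup of $L$ has the same orbits as $L$ on $Y^6$, then it has the same socle as $L$ \cite{PS}.

\item[(F4).] A primitive group of degree $m$ has composition length at most $\frac83\log m$ \cite{GPRV}.

\item[(F5).] A soluble group of composition length $m\geq1$ has derived length at most $3\log m+9$ \cite{Glasby}.

\item[(F6).] (Part of the O'Nan--Scott theorem \cite{LPS}.) Let $Q$ be primitive on $Y$ and $y\in Y$. If the socle $B$ is Abelian, then $Y$ is a vector space over a prime field with origin $y$, the group $B$ consists of the translations, and $Q_y$ is linear and irreducible. Otherwise $B=\prod_{i\in I}S_i$ for isomorphic non-Abelian simple groups $S_i$, and one of the following holds: (a) $|I|=1$; (b) $|I|>1$ and $B_y$ is a full diagonal subgroup; (c) $B=\prod_{j\in J}B_j$ is a direct product of $|J|>1$ subgroups permuted transitively by $Q$, with $B_y=\prod(B_y\cap B_j)$ and $B_y\cap B_j\neq B_j$.
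\end{description}

Suppose that $G\neq1$ has trivial soluble radical, and $s(G)\leq s$. Its socle is a product $S=T_1\times\cdots\times T_r$ of non-Abelian simple groups, with $r\leq s$ and $C_G(S)=1$. From each $G$-orbit of factors choose one, $T$ say, and a subgroup of index $P(T)$ in it. Let $X$ be the set of all $G$-conjugates of the chosen subgroups, and $\DD$ the set of $S$-orbits on $X$.

Each $\Delta\in\DD$ is a conjugacy class of maximal subgroups in one of the factors, which we call $T_\Delta$. At most $|\out(T_i)|$ of these classes belong to $T_i$, so that by (F1),
\begin{equation}\label{sizes}
|\Delta|\leq s,\qquad|\DD|\leq s^2,\qquad|X|\leq s^3.
\end{equation}
The action of $G$ on $X$ is faithful, as its kernel contains none of the $T_i$. An element of the stabilizer $G_\Delta$ acts trivially on $\Delta$ exactly when it centralizes $T_\Delta$. Thus any subgroup between $T_\Delta$ and $G_\Delta$ induces on $\Delta$ a primitive group with socle $T_\Delta$.

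Call a chain $G=G_0\supset G_1\supset\cdots\supset G_\ell=1$ of normal subgroups a \emph{layering of length $\ell$} if each $G_j/G_{j+1}$ is either Abelian or a direct product of simple groups. The image of a layering in a quotient is again one.

\begin{lemma}\label{layering}
Every group $G$ has a layering of length at most $11\log s(G)+9$.
\end{lemma}

\begin{proof}
For any group $K$ put $K_0=K$, and let $K_{j+1}$ be the intersection of the maximal normal subgroups of $K_j$, stopping at the trivial group. Then $K_{j+1}$ is the smallest normal subgroup of $K_j$ with quotient a direct product of simple groups. The $K_j$ thus form a layering, and their formation commutes with surjective homomorphisms.

If $K$ is a permutation group whose orbits have size at most $m$, we claim that this layering has length at most $\frac83\log m$. Restricting to each orbit in turn, we may suppose that $K$ is transitive of degree $m>1$. Choose a system of $m_1>1$ blocks on which it acts primitively. By (F4), some $K_a$ with $a\leq\frac83\log m_1$ fixes every block. The orbits of $K_a$ have size at most $m/m_1$, and the claim follows by induction.

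Now let $R$ be the soluble radical of $G$ and $s=s(G)$. By (\ref{sizes}) and the claim, $G/R$ has a layering of length at most $8\log s$. Continue it with the derived series of $R$, which has length at most $3\log s+9$ by (F5).
\end{proof}

\section{Stabilizers of small sets}\label{section:stabilizers}

Our aim in this section is to show that a subgroup which is transitive on all the small coset spaces of $G$ contains every non-Abelian minimal normal subgroup. The question belongs to Wielandt's theory of closures of permutation groups. The reduction through the types of primitive and linear groups is the usual one there (\emph{cf}. \cite{PSV,PS}).

\subsection{Detecting a simple quotient}

Throughout this subsection $T$ is a non-Abelian simple group. Given a surjection $\pi:Q\rightarrow T$, call a subgroup of $Q$ \emph{thin} if $\pi$ does not map it onto $T$. Call $Q$ \emph{one-headed} if all its proper normal subgroups lie in $\ker\pi$. A one-headed group is perfect, and $\pi$ factors through each of its non-trivial quotients, which are again one-headed. The three lemmas that follow find thin stabilizers for such a $Q$.

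\begin{lemma}\label{subsets}
If a one-headed group $Q$ acts non-trivially on a finite set $I$, then there are $U_1,U_2\subset I$ such that the subgroup preserving both is thin.
\end{lemma}

\begin{proof}
In some non-trivial orbit choose a system of at least two blocks on which $Q$ acts primitively. The kernel of this action lies in $\ker\pi$. If the induced group contains the alternating group then, being perfect, it is alternating and simple, and so is $T$. In this case let $U_1=U_2$ be a block. Otherwise, encode the colouring of (F2) by two unions of blocks.
\end{proof}

\begin{lemma}\label{vectors}
If a one-headed group $Q$ acts non-trivially and irreducibly on a finite vector space $W$ over a prime field, then there are at most six vectors whose pointwise stabilizer is thin.
\end{lemma}

\begin{proof}
We may assume the action faithful, and regard $W$ as a space over the finite field $F=\mathrm{End}_Q(W)$. If $Q$ permutes the summands of a decomposition $W=\bigoplus_{i\in I}W_i$ with $|I|>1$, then take two vectors whose supports are the sets of Lemma \ref{subsets}.

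Suppose there is no such decomposition. By Clifford's theorem every normal subgroup $E$ acts homogeneously, and so spans a simple $F$-algebra. The centre of this algebra is a finite field, on which the perfect group $Q$ must act trivially, hence is $F$. Thus the irreducible $FE$-submodules of $W$ are absolutely irreducible, and Abelian normal subgroups consist of scalars.

Choose $E$ minimal among the non-scalar normal subgroups. Its centre $Z$ is scalar and $E/Z$ is a chief factor. Let $C$ be the centralizer of $E/Z$ in $Q$. If $C=Q$, then the three subgroups lemma gives $[E,Q]=[E,[Q,Q]]=1$, which is false. Therefore $C\subset\ker\pi$. Fix an irreducible $FE$-submodule $W_0$, and note that an element of $Q$ fixing a non-zero vector of $W_0$ preserves $W_0$.

If $E/Z$ is non-Abelian, then $E$ is perfect by minimality, and is a central product of quasisimple groups $E_i$ $(i\in I)$ permuted transitively by $Q$. When $|I|=1$ we have $Q=EC$ by (F1), and so $Q=E$ as $Q$ is one-headed. All proper subgroups of a quasisimple group are thin, so one non-zero vector suffices.

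When $|I|>1$, write $W_0=\bigotimes W^{(i)}$, where $W^{(i)}$ is an absolutely irreducible $FE_i$-module of dimension at least $2$. Choose independent $u_i,u_i'\in W^{(i)}$ and put $u=\bigotimes u_i$. For $U\subset I$, let $u_U$ be obtained from $u$ by replacing $u_i$ by $u_i'$ for all $i\in U$. Then $U$ is the smallest subset $U'$ such that $u_U$ lies in the span of $(\prod_{i\in U'}E_i)u$. An element fixing $u$ and $u_U$ therefore preserves $U$, and we take $u,u_{U_1},u_{U_2}$ with the $U_i$ from Lemma \ref{subsets}.

It remains to deal with $E/Z$ elementary Abelian, of exponent $r$ say. The commutator is then a non-degenerate $Q$-invariant alternating form on $E/Z$, with values the $r$-th roots of unity in $F$. Let $A/Z$ be a maximal isotropic subspace. The Abelian group $A$ is diagonalizable over an extension $F'$ of $F$ of degree at most $2$. For $r=2$ this is because squares in $E$ are scalar. For $r$ odd, $e\mapsto e^r$ is a homomorphism $E\rightarrow Z$ whose kernel has order at least $r^2$. This kernel is not cyclic, so is non-scalar, and is thus all of $E$; we may then take $F'=F$.

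The weight spaces of $A$ in $W_0\otimes F'$ are permuted by $E/A$, transitively by irreducibility, and freely by non-degeneracy of the form. Choose a weight vector $u$ and use it to label these spaces by $E/A$. As $A=\{e\in E\mid eu\in F'u\}$, an element $g\in Q$ fixing $u$ normalizes $A$, and permutes the weight spaces according to its linear action on $E/A$. Let $e_1,\ldots,e_a$ be a basis for $E/A$, written additively, and let $u',u''$ be vectors with supports
$$
\{e_1,\ldots,e_a\}\quad\text{and}\quad\{e_1,\ e_1+e_2,\ \ldots,\ e_1+\cdots+e_a\}.
$$
If $g$ fixes these too, then it acts trivially on $E/A$, hence also on the dual space $A/Z$. The stabilizer of $u,u',u''$ thus induces an Abelian group on $E/Z$, and is thin because $C\subset\ker\pi$. Finally, fixing a vector of $W\otimes F'$ amounts to fixing at most two vectors of $W$.
\end{proof}

\begin{lemma}\label{points}
If a one-headed group $Q$ acts non-trivially on a finite set $Y$, then there are at most seven points whose pointwise stabilizer is thin.
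\end{lemma}

\begin{proof}
As the stabilizer of a point lies in that of any block containing it, we may assume the action primitive and faithful, and use (F6). If $B$ is Abelian, take the origin and the vectors given by Lemma \ref{vectors} for $Q_y\cong Q/B$. In case (a) we have $Q=B=T$ by (F1), and one point suffices.

In case (c), $Y$ is the product of the sets $B_j/(B_y\cap B_j)$. The set of coordinates in which a point $y'$ differs from $y$ is the smallest $U\subset J$ with $y'\in(\prod_{j\in U}B_j)y$, and so is preserved by the stabilizer of $y$ and $y'$. Every $U$ arises in this way, and three points suffice by Lemma \ref{subsets}.

In case (b), $Q$ acts non-trivially on $I$. For otherwise $Q=B$ by (F1), whereas $B$ is generated by proper normal subgroups. In particular $|I|\geq5$. Identify the $S_i$ so that $B_y$ is the diagonal. An element of $Q_y$ then acts on $B$ by permuting the coordinates and applying the same automorphism to each. If it also fixes $y'=(b_i)y$, then it preserves the unordered partition of $I$ according to the values of the $b_i$. Now any non-empty $U\subset I$ is the only part of its size in a partition with at most three parts: use $U$ and its complement, splitting one point off the latter if $|U|=|I|/2$. Once again three points suffice by Lemma \ref{subsets}.
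\end{proof}

\begin{proposition}\label{fourteen}
Let $N$ act on a finite set $Y$, and let $\pi:N\rightarrow T$ be a surjection whose kernel contains the kernel of the action. Then there are at most fourteen points whose pointwise stabilizer is thin.
\end{proposition}

\begin{proof}
If two normal subgroups map onto $T$ then so does their commutator, and hence their intersection. There is thus a smallest normal subgroup $Q$ of $N$ mapping onto $T$. In the same way $Q$ has a smallest normal subgroup mapping onto $T$; this is normalized by $N$, so equals $Q$. Hence $Q$ is one-headed, and it acts non-trivially on $Y$. Let $\tau$ be the tuple of points given by Lemma \ref{points}.

If $N_\tau$ is thin we are done. Otherwise $\pi(Q_\tau)$ is a proper normal subgroup of $\pi(N_\tau)=T$, and so is trivial. Choose $q\in Q$ with $\pi(q)\neq1$. If $g\in N$ fixes both $\tau$ and $q\tau$, then $q^{-1}gqg^{-1}\in Q_\tau$, so that $\pi(g)$ centralizes $\pi(q)$. The stabilizer of $\tau$ and $q\tau$ is therefore thin.
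\end{proof}

\subsection{Core-free subgroups}

\begin{proposition}\label{corefree}
Let $G$ have a non-Abelian minimal normal subgroup, and $s(G)\leq s$. If the subgroup $H$ contains no non-trivial normal subgroup of $G$, then there is a subgroup $L$ with $[G:L]\leq s^{36}$ and $HL\neq G$.
\end{proposition}

\begin{proof}
We suppose that $HL=G$ whenever $[G:L]\leq s^{36}$, and show that $H$ contains every non-Abelian minimal normal subgroup.

Assume first that $G$ has trivial soluble radical, and let $S,X,\DD$ be as in \S\ref{subsection:groups}. We begin with the following observation.
\begin{itemize}
\item[$(*)$] If $T_\Delta\subset L\subset G_\Delta$ and $[G:L]\leq s^{30}$, then every inner automorphism of $T_\Delta$ is induced by an element of $H\cap L$.
\end{itemize}
For if $\tau\in\Delta^6$, then $[G:L_\tau]\leq s^{36}$ by (\ref{sizes}), giving $G=HL_\tau$ and $L=(H\cap L)L_\tau$. Thus $H\cap L$ and $L$ have the same orbits on $\Delta^6$, and $(*)$ follows from (F3).

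Let $K$ be the kernel of the action of $H$ on $\DD$. Fix $\Delta\in\DD$, put $T=T_\Delta$, and let $N$ consist of the elements of $H_\Delta$ that induce inner automorphisms of $T$. The resulting map $\pi:N\rightarrow T$ is onto, by $(*)$ with $L=G_\Delta$. Suppose $K$ centralizes $T$. Then Proposition \ref{fourteen} applies to the action of $N$ on $\DD$, and yields at most fourteen classes with thin stabilizer in $N$. Their stabilizer $L$ in $G_\Delta$ contains $S$ and has index at most $|\DD|^{15}\leq s^{30}$ in $G$, contradicting $(*)$.

So $K$ induces a non-trivial group of automorphisms of $T$. This group is normalized by the inner automorphisms, as $K$ is normal in $H$, and hence contains them. This holds for every $T_i$, and $K$ normalizes each of them. By (F1), the last term $K^\infty$ of the derived series of $K$ therefore lies in $S$ and projects onto each $T_i$.

Suppose $K^\infty\neq S$. A subgroup of a product of non-Abelian simple groups that projects onto every pair of factors is the whole product. So by Goursat's lemma, the projection of $K^\infty$ to some $T_i\times T_j$ is the graph of an isomorphism $\varphi:T_i\rightarrow T_j$. Choose $\Delta$ with $T_\Delta=T_i$ and $M\in X$ with $M\subset T_j$, and put $L=G_\Delta\cap N_G(M)$. Then $T_i\subset L$ and $[G:L]\leq s^5$. An element of $H\cap L$ normalizes $K^\infty$, $T_i$ and $T_j$, so it commutes with $\varphi$ and normalizes $\varphi^{-1}(M)$. As this is a proper non-trivial subgroup of $T_i$, we have again contradicted $(*)$. Thus $S\subset H$.

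In general, let $R$ be the soluble radical and $E$ a non-Abelian minimal normal subgroup. Our supposition is inherited by $HR/R\subset G/R$, so $ER\subset HR$ by the case just treated. Then $H\cap ER$ is a subgroup of $E\times R$ that projects onto $E$, and the last term of its derived series is $E$. Hence $E\subset H$.
\end{proof}

\section{Cutting an orbit}\label{section:cuts}

We can now return to an orbit $\Om$ in a module $V$. A \emph{cut} of $\Om$ is a non-constant function $\Om\rightarrow\{0,1\}$. It is in finding cuts of low degree that the rationality of $\Om$ is used.

Let $\Lambda$ be the lattice spanned over $\Z$ by $\Om$, and for a prime $p$, let $\ov\Om$ be the image of $\Om$ in $\Lambda/p\Lambda$. The first lemma combines the usual interpolation over $\F_p$ (as in \cite{KLR}) with a halving argument, of the kind that underlies the logarithmic bound for sets in \cite{ACKR}.

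\begin{lemma}\label{modp}
Let $L\subset G$ be a subgroup of order prime to $p$, having $m$ orbits on $\ov\Om$. Then there are $m$ linearly independent $L$-invariant functions on $\Om$ of degree at most $(p-1)\log|G|$.
\end{lemma}

\begin{proof}
Take coordinates with respect to a basis of $\Lambda$. On any subset of $\ov\Om$ with at least two points, some coordinate $x$ takes some value $a$ at least once, and at no more than half of the points. These points are picked out by $1-(x-a)^{p-1}$. A product of at most $\log|\ov\Om|$ such factors is therefore the indicator function of a point of $\ov\Om$. Translating by $G$, every function $\ov\Om\rightarrow\F_p$ is given by a polynomial of degree at most $(p-1)\log|G|$.

Lift the indicator function of each $L$-orbit to an integer polynomial of this degree, and sum over $L$. The results are integer valued and $L$-invariant on $\Om$. They are independent modulo $p$, and hence over $\Q$.
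\end{proof}

Next we treat Abelian subgroups. The use of Galois conjugation and sums of units in the proof, and with it the number $6$, are due to Gr\"unbaum and Moore \cite{GM}; the reduction modulo $3$ goes back to Minkowski.

\begin{proposition}\label{abelian}
Let $A\subset G$ be Abelian, and suppose the $A$-invariant polynomials of degree at most $6$ are all constant on $\Om$. Then every function on $\Om$ has degree at most $2\log|G|$.
\end{proposition}

\begin{proof}
Let $K$ be the field generated over $\Q$ by the $|A|$-th roots of unity, and write $w=\sum w_\chi$ for the decomposition of $w\in V$ into $A$-weight vectors in $V\otimes K$. The Galois group of $K$ fixes $w$, and so carries $w_\chi$ to each $w_{\chi'}$ with $\chi'$ a generator of $\langle\chi\rangle$. These components thus vanish or not together.

The invariants over $K$ are spanned by those over $\Q$. Hence the tensor $w_{\chi_1}\otimes\cdots\otimes w_{\chi_k}$ is the same for all $w\in\Om$, whenever $k\leq6$ and $\chi_1\cdots\chi_k=1$. Fix $v\in\Om$ and let $\Sigma=\{\chi\mid v_\chi\neq0\}$. The pairs $\chi,\chi^{-1}$ show that any $w\in\Om$ has the form $\sum_{\chi\in\Sigma}\lambda_\chi v_\chi$ with $\lambda_\chi\in K^*$, and then
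\begin{equation}\label{relations}
\lambda_{\chi_1}\cdots\lambda_{\chi_k}=1\quad\text{whenever }\chi_i\in\Sigma,\ \chi_1\cdots\chi_k=1\text{ and }k\leq6.
\end{equation}

We claim that each $\lambda_\chi$ is a root of unity. Every residue modulo an odd prime power is a sum of two units, and modulo a power of $2$ these sums are the even residues. By the Chinese remainder theorem, the products $\chi'\chi''$ of two generators of $\langle\chi\rangle$ are thus exactly the elements of $\langle\chi^2\rangle$. Put $\psi(\chi'\chi'')=\lambda_{\chi'}\lambda_{\chi''}$. This is well defined by the cases $k=2,4$ of (\ref{relations}), and is a homomorphism $\langle\chi^2\rangle\rightarrow K^*$ by the case $k=6$. As $\lambda_\chi^2=\psi(\chi^2)$, the claim follows.

In particular, the $\chi$-component of any element of $\Lambda$ is $v_\chi$ multiplied by an algebraic integer. If $w,w'\in\Om$ and $w-w'\in3\Lambda$, then each $(\lambda_\chi-\lambda'_\chi)/3$ is an algebraic integer whose conjugates have modulus at most $2/3$. It is therefore zero, and $w=w'$. Thus $|\ov\Om|=|\Om|$ when $p=3$, and we apply Lemma \ref{modp} with $L=1$.
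\end{proof}

\begin{proposition}\label{nonabelian}
Suppose $G$ acts faithfully on $\Om$, has a non-Abelian minimal normal subgroup, and $s(G)\leq s$. Then $\Om$ has a cut of degree at most $4s^{39}$.
\end{proposition}

\begin{proof}
As $|G|$ has at most $s$ prime divisors, and the $k$-th prime is at most $k^2$ for $k\geq2$, there is a prime $p\leq4s^2$ not dividing $|G|$. An automorphism of $\Lambda$ of finite order that is trivial modulo $p$ has order a power of $p$. So $G$ acts faithfully on $\Lambda/p\Lambda$, and hence on the spanning set $\ov\Om$.

Apply Proposition \ref{corefree} to the stabilizer $H$ of a point of $\ov\Om$. We obtain a subgroup $L$ of index at most $s^{36}$ with at least two orbits on $\ov\Om$. By Lemma \ref{modp} there is a non-constant $L$-invariant function $f$ on $\Om$ of degree at most $4s^3$. Since $L$ has at most $[G:L]$ orbits on $\Om$, the function $f$ takes at most $s^{36}$ values. Composing it with a one variable polynomial of degree less than $s^{36}$ gives the indicator function of a level set.
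\end{proof}

\begin{proposition}\label{cut}
Suppose $G$ has a layering of length $\ell$, and $s(G)\leq s$. Then any orbit with more than one point has a cut of degree at most $6^\ell\cdot4s^{39}$. If $G$ is soluble, it has one of degree at most $6^\ell\cdot2s$.
\end{proposition}

\begin{proof}
Use induction on $\ell$, there being no such orbit when $\ell=0$. Replace $V$ by the span of $\Om$, and $G$ by the group that it induces there. Let $A$ be the last non-trivial term of the layering. If $A$ is not Abelian, then $[A,A]$ is a product of non-Abelian simple groups, so contains a non-Abelian minimal normal subgroup of $G$, and Proposition \ref{nonabelian} applies. This case does not arise for soluble $G$.

If $A$ is Abelian, consider the map $\Phi=\Phi_{A,6}$ of (\ref{phi}). When $\Phi$ is constant on $\Om$, Proposition \ref{abelian} gives a cut of degree at most $2s$. Otherwise $\Phi(\Om)$ is an orbit, with more than one point, of the group $G/A$, which has a shorter layering. A cut of $\Phi(\Om)$ pulls back to a cut of $\Om$, with the degree multiplied by at most $6$.
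\end{proof}

It remains to cut repeatedly until a single point is left.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that $\beta(G)\leq c\,s(G)^{69}$ for every finite group $G$, and $\beta(G)\leq c\,(\log|G|)^{10}$ for every soluble $G\neq1$.
\end{theorem}

The proof shows that the same bounds hold for the degree needed to interpolate an arbitrary function on an orbit. Observe also that the second cannot be improved beyond $\log|G|$, as we will see in \S\ref{subsection:permutation}.

\begin{proof}
Let $s=s(G)$. Since $11\log6<29$, Lemma \ref{layering} and Proposition \ref{cut} show that every orbit with more than one point, of every subgroup of $G$, has a cut of degree at most $\kappa=4\cdot6^9s^{68}$. For soluble $G$ use the derived series and (F5) instead; as $3\log6<8$, we may take $\kappa=2\cdot6^9s^9$.

We show by induction on $|\Om|$ that if $\Om$ is an orbit of a subgroup $G'\subset G$, then every function on $\Om$ has degree at most $\kappa\log|\Om|$. By transitivity it suffices to treat the indicator function of one point. Suppose $|\Om|>1$, and let $f$ be a cut of degree at most $\kappa$. Call two points equivalent if all the $G'$-translates of $f$ agree on them. This partitions $\Om$ into $m\geq2$ blocks, permuted transitively by $G'$.

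Given any collection of at least two blocks, some translate of $f$ or of $1-f$ takes the value $1$ on at least one of them, and on no more than half. A product of at most $\log m$ such translates is thus the indicator function of a single block. This block is an orbit of its stabilizer, so by induction, a polynomial of degree at most $\kappa\log(|\Om|/m)$ restricts on it to the indicator function of a point. Multiplying the two completes the induction.

Now $\log|\Om|\leq s$, and Lemma \ref{interpolation} gives $\beta(G)\leq2\kappa s+2$.
\end{proof}

\section{Examples}\label{section:examples}

We finish with two families for which Theorem \ref{main} gives the right kind of growth, and a translation of the results into the language of decks.

\subsection{Permutation groups}\label{subsection:permutation}

The lower bounds come from the classical description of the skew invariants of a reflection group.

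\begin{lemma}\label{weyl}
If $W$ is a Weyl group containing $N\geq1$ reflections, then $\beta(W)\geq N+1$.
\end{lemma}

\begin{proof}
Let $V$ be the rational span of the roots, and let $W$ act on $V\oplus\Q$ by $g(x,t)=(gx,t\det g)$. If $v\in V$ has trivial stabilizer, then $(v,1)$ and $(v,-1)$ lie in different orbits. An invariant $\sum f_i(x)t^i$ that separates them has $f_i\neq0$ for some odd $i$. This $f_i$ changes sign under every reflection, so vanishes on $N$ distinct hyperplanes, and has degree at least $N$.
\end{proof}

For $W=(\Z/2)^r$ this gives $\beta(W)>\log|W|$, as promised. For the symmetric groups it gives the first inequality of the following.

\begin{theorem}\label{permutation}
There is an absolute constant $C$ such that for all $n\geq2$,
$$
\binom n2<\beta(\Sym_n)\leq n^C,
$$
and $\beta(G)\leq n^C$ for every subgroup $G\subset\Sym_n$.
\end{theorem}

\begin{proof}
We have $s(G)\leq s(\Sym_n)\leq n\log n$. Apply Theorem \ref{main} and Lemma \ref{weyl}.
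\end{proof}

There is no such bound for real points. Let $g\in\Sym_n$ have order $m\geq3$, and let it act on a real plane as a rotation of order $m$. The $\langle g\rangle$-invariants of degree less than $m$ are constant on the unit circle. In the induced representation, the $\Sym_n$-invariants of degree less than $m$ are then constant on this circle too, although it meets infinitely many orbits. By Landau's theorem $m$ can be as large as $e^{(1+o(1))\sqrt{n\ln n}}$.

\subsection{Linear groups}\label{subsection:linear}

The finite subgroups of $GL_n(\C)$ have unbounded order, so Noether's bound says nothing uniform about them.

\begin{theorem}\label{linear}
There is an absolute constant $C$ such that $\beta(G)\leq n^C$ for every finite subgroup $G\subset GL_n(\C)$ with $n\geq2$. For each $n$ there is such a group with $\beta(G)>n^2$.
\end{theorem}

Here the complex representation serves only to constrain the abstract group: the bound applies to all its rational representations.

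\begin{proof}
By Collins' form of Jordan's theorem \cite{Collins}, $G$ has an Abelian normal subgroup $A$ with $\log[G:A]=O(n\log n)$. Being diagonalizable, $A$ is generated by $n$ elements. The reconstruction number of such a group is at most $3n+3$ \cite{CO,Pebody}, and this number is $\beta(A)$ by Proposition \ref{decks} below.

Let $T$ be a non-Abelian composition factor of $G$. By Feit and Tits \cite{FT}, $T$ embeds either in $PGL_n(\C)$, or in some $Sp_{2a}(2)$ with $2^a\leq n$. In the second case $P(T)\leq n^2$. In the first, an alternating $T$ has degree $O(n)$, by Schur's determination of its projective representations. A group of Lie type of rank $r$ over $\F_q$ has $q^r\leq n^{O(1)}$ by the bounds of Landazuri and Seitz \cite{LS}, and has a proper parabolic subgroup of index $q^{O(r)}$. The sporadic groups affect only the constants. Thus $s(G/A)\leq n^{O(1)}$, and the upper bound follows from (\ref{normal}) and Theorem \ref{main}.

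For the last statement, the group of signed permutation matrices contains $n^2$ reflections, and Lemma \ref{weyl} applies.
\end{proof}

\subsection{Decks of multisets}

Let $G$ act on a finite set $Y$. A \emph{multiset} is a function $f:Y\rightarrow\Z_{\geq0}$, and its \emph{$k$-deck} is the family of numbers
\begin{equation}\label{deck}
\sum_{g\in G}f(gy_1)\cdots f(gy_j),\qquad y_i\in Y,\ j\leq k.
\end{equation}
The \emph{reconstruction number} $r(G)$ is the least $k$ such that, for $G$ acting on itself by translation, the $k$-deck determines the orbit of every multiset. The passage to the regular representation in the next result is the standard polarization argument.

\begin{proposition}\label{decks}
For any action of $G$ on a finite set, the orbit of a multiset is determined by its $\beta(G)$-deck. Moreover $r(G)=\beta(G)$.
\end{proposition}

\begin{proof}
As polynomials in $f\in\Q^Y$, the sums (\ref{deck}) span the invariants of degree at most $k$. This gives the first statement and $r(G)\leq\beta(G)$.

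Conversely, suppose $v,w\in V$ lie in different orbits but are not separated in degree at most $k$. Embed $V$ in some $(\Q G)^m$. Each $a\in\Q^m$ gives an equivariant linear map $\theta_a:(x_i)\mapsto\sum a_ix_i$ to $\Q G$. For $a$ outside finitely many proper subspaces, $\theta_a(gv-w)\neq0$ for all $g\in G$. Then $\theta_a(v)$ and $\theta_a(w)$ lie in different orbits and are not separated in degree at most $k$. These properties survive clearing denominators and adding a large constant function, after which we have two multisets.
\end{proof}

In particular $r(\Sym_n)=n^{\Theta(1)}$. Taking instead $Y$ to be the set of all subsets of $\{1,\ldots,n\}$, a hypergraph on $n$ vertices is determined up to isomorphism by its $n^C$-deck, whatever the sizes and multiplicities of its edges.

\end{document}
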